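\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgrad}{sgrad}

\begin{document}

\title[Shortest geodesics and the rich system]
{Shortest closed geodesics and the rich system for integrable geodesic flows on the 2-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bialy and Mironov showed that a polynomial integral of a geodesic flow on the 2-torus gives a (quasi-) periodic solution of a rich quasi-linear system. We give an elementary and self-contained proof. The global coordinates are obtained by following shortest closed geodesics along a Farey sequence, without the Birkhoff theorem or the theory of Lagrangian singularities. The conservation laws are obtained by taking residues in one identity, and they form a global triangular change of variables.
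\end{abstract}

\maketitle

\section{Introduction}

This paper concerns geodesic flows on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ which have a first integral polynomial in the momenta. Integrals of degree one and two occur for rotationally symmetric and Liouville metrics, and it is a classical question whether there are other examples. Bialy and Mironov \cite{BM} turned this question into one about global solutions of a quasi-linear system, and proved that the system is rich (semi-Hamiltonian). Our purpose is to prove both results by simpler means.

Let $H=\frac12\sum g^{ij}(q)p_ip_j$ be the Hamiltonian of a Riemannian metric on $\mathbb T^2$. We identify vectors with covectors by the metric, and write $S=\{H=\frac12\}$ for the unit bundle and $\pi$ for the projection to the base. Throughout, $F$ is a homogeneous polynomial of degree $n$ in the momenta, independent of $H$, with $\{F,H\}=0$. Independence is used only to ensure that $F$ is not constant on $S$. The metric and the coefficients of $F$ are of class $C^3$ at least.

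\begin{theorem}[\cite{BM}]\label{one}
After $F$ is multiplied by a non-zero constant, the covering plane $\mathbb R^2$ has global coordinates $(t,x)$ in which
\begin{equation}\label{form}
ds^2=g^2dt^2+dx^2,\qquad F=\sum_{k=0}^n\frac{a_k}{g^{n-k}}\,p_1^{n-k}p_2^k,\qquad a_{n-1}=g>0,\quad a_n=1 .
\end{equation}
The functions $a_k(t,x)$ are periodic in $x$ and quasi-periodic in $t$: for some constant $\beta$ they are periodic functions of each of the two variables $t$ and $x-\beta t$. For data of the form \eqref{form}, the relation $\{F,H\}=0$ holds if and only if $U=(a_0,\dots,a_{n-1})^T$ solves
\begin{equation}\label{sys}
U_t+A(U)U_x=0,\qquad
A=\begin{pmatrix}
0&0&\dots&0&b_0\\
g&0&\dots&0&b_1\\
0&g&\dots&0&b_2\\
\vdots&&\ddots&&\vdots\\
0&0&\dots&g&b_{n-1}
\end{pmatrix},
\end{equation}
where $b_k=(k+1)a_{k+1}-(n-k+1)a_{k-1}$ and $a_{-1}=a_{n+1}=0$.
\end{theorem}

A diagonal system $(r_i)_t+\lambda_i(r)(r_i)_x=0$ with distinct real speeds is called \emph{rich} if, with $\partial_i=\partial/\partial r_i$,
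\begin{equation}\label{rich}
\partial_k\frac{\partial_i\lambda_j}{\lambda_i-\lambda_j}=\partial_i\frac{\partial_k\lambda_j}{\lambda_k-\lambda_j}
\qquad\text{for distinct } i,j,k;
\end{equation}
see \cite{serre,tsarev}. We regard \eqref{sys} as a system on the half-space $\Omega=\{U\in\mathbb R^n: g>0\}$.

\begin{theorem}[\cite{BM}]\label{two}
The system \eqref{sys} is rich. In detail:

1. Where the eigenvalues $\lambda_i$ of $A$ are real and distinct, there is a regular change of variables $U\mapsto(r_1,\dots,r_n)$ which brings \eqref{sys} to the form $(r_i)_t+\lambda_i(r_i)_x=0$.

2. There is a diffeomorphism $U\mapsto(G_1,\dots,G_n)$ of $\Omega$ onto $\{G_1>0\}$ which brings \eqref{sys} to the form $(G_m)_t+(H_m)_x=0$, $m=1,\dots,n$. The functions $G_m$ and $H_m$ are rational in $U$.
\end{theorem}

As in \cite{BM}, a change of variables is regular if its Jacobian does not vanish. Part 2 is slightly stronger than the original statement, which asserts regularity only.

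The main difficulty in these theorems is to find a regular invariant torus which is a graph over $\mathbb T^2$ and consists of closed orbits. In \cite{BM} it is imported from Bialy \cite[Theorem 1.6 and Corollary 1.7]{B}. The proof there uses the generalized Birkhoff theorem, the structure of caustics of invariant tori, the topology of compressible tori in three-manifolds, heteroclinic minimal geodesics, and the ordering of minimal geodesics of irrational slope.

We need none of these. Our idea is to look for one closed geodesic rather than for a torus. Shortest closed geodesics whose slopes are Farey neighbours meet at a small angle, so $F$ takes close values on them. It follows that the values of $F$ on shortest closed geodesics are dense in an interval, and so one of them is regular. The flow of $F$ then spreads that geodesic into the coordinate net.

Several ingredients have earlier sources. From \cite{B} we keep the combination of Sard's theorem with a count of rays in one fibre, and the observation that the flow of $F$ preserves shortest closed geodesics (compare \cite{sorrentino}). Lemma \ref{chord} is a form of the chord theorem of L\'evy and Hopf \cite{hopf}, and Lemma \ref{MH} is essentially due to Morse \cite{morse} and Hedlund \cite{hedlund}; we include short proofs of both. The link between crossing angles and the defect in the triangle inequality is familiar from work on the stable norm \cite{bangert,MR}.

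For Theorem \ref{two}, our Riemann invariants are those of \cite{BM}, with the same argument. The conservation laws were constructed in \cite{BM} from $n$ nearby invariant tori, and also by inverting a power series. Pavlov and Tsarev \cite{PT}, who take Theorem \ref{one} from \cite{BM}, gave a second proof of richness by expanding the inverse of $F$ along the fibre. Our densities are, up to constant factors, the coefficients of the series in \cite{BM}. Defining them as residues makes both their conservation and their independence immediate, and nothing has to be inverted.

Apart from textbook facts on geodesics and commuting flows, we use two results without proof. The first is the Morse--Sard theorem: the critical values of a $C^3$ function on a three-manifold form a null set. The second is that consecutive terms $i/j$, $i'/j'$ of the Farey sequence of order $N$ satisfy $|ij'-i'j|=1$ and $j+j'>N$ \cite[Chapter III]{HW}.

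Section \ref{s:short} finds the closed geodesic, and Section \ref{s:fermi} proves Theorem \ref{one}. The two parts of Theorem \ref{two} are proved in Sections \ref{s:riem} and \ref{s:cons}, which depend only on the computation in Lemma \ref{identity}.

\section{Shortest closed geodesics}\label{s:short}

Let $d$ be the distance of the lifted metric on $\mathbb R^2$. For $h\in\mathbb Z^2\setminus\{0\}$ put
$$\ell(h)=\min_z d(z,z+h)=\ell(-h).$$
This is the least length of a loop of class $h$ on $\mathbb T^2$. A loop of class $h$ and length $\ell(h)$ is a closed geodesic, which we call \emph{shortest}. Geodesics have unit speed, and $F(\gamma)$ denotes the constant value of $F$ along a geodesic $\gamma$.

\begin{lemma}\label{chord}
For every integer $m\ge1$, a path in $\mathbb R^2$ from $q$ to $q+mh$ contains a subpath from some point $z$ to $z+h$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $m\geq 2$, and extend the path $\sigma:[0,1]\to\mathbb R^2$ to $\mathbb R$ by $\sigma(s+1)=\sigma(s)+mh$. Each of the paths $u\mapsto\sigma(s+u)-\sigma(s)$, $0\le u\le1$, joins $0$ to $mh$. When $s$ is a minimum point of the periodic function $\det(h,\sigma(s))$, this path lies in one closed half-plane bounded by $\mathbb Rh$. When $s$ is a maximum point, it lies in the other. If all these paths avoided the point $h$, they would turn through the same angle around it. But the two extreme ones would turn through $\pi$ and $-\pi$.

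So $\sigma(s+u)=\sigma(s)+h$ for some $s,u\in[0,1]$. If $s+u\le1$, we are done. Otherwise the subpath on $[s+u-1,s]$ has displacement $(m-1)h$, and the induction hypothesis applies to it.
\end{proof}

\begin{lemma}\label{MH}
1. We have $\ell(mh)=m\ell(h)$ for $m\ge1$, and $\ell(h+h')\le\ell(h)+\ell(h')$. The lift of a shortest closed geodesic minimizes length between any two of its points.

2. Fix $q\in\mathbb R^2$. For every $h$ there are a shortest closed geodesic $\gamma_h$ of class $h$ and a unit vector $v_h$ at $q$ with $F(v_h)=F(\gamma_h)$. The vectors $v_h$ and $v_{h'}$ are different whenever $h$ and $h'$ are not parallel.
\end{lemma}

\begin{proof}
1. Let $\sigma_m$ be a minimizing geodesic from $q$ to $q+mh$, and let $d_m$ be its length. Let $\alpha_m$ be the subarc given by Lemma \ref{chord}; its length $\ell_m$ is at least $\ell(h)$. Deleting $\alpha_m$ and translating the last piece of $\sigma_m$ by $-h$ shows that $d_{m-1}\le d_m-\ell_m$. On the other hand, one can travel from $q$ to $q+mh$ along a lifted shortest closed geodesic. Thus, with $C$ independent of $m$,
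\begin{equation}\label{sum}
m\ell(h)\le\ell_1+\dots+\ell_m\le d_m\le m\ell(h)+C .
\end{equation}
In particular $\ell(h)=\lim d(q,q+mh)/m$, which gives homogeneity and subadditivity. Homogeneity says that a lifted shortest closed geodesic is minimizing over any number of periods.

2. By \eqref{sum}, $\ell_m\to\ell(h)$. Along a subsequence, the projections of the arcs $\alpha_m$ converge to a geodesic loop of class $h$ and length $\ell(h)$, which we take as $\gamma_h$. Along a further subsequence, the initial vectors of $\sigma_m$ converge to a vector $v_h$. Since $F(\alpha_m)=F(\sigma_m)$, we get $F(\gamma_h)=F(v_h)$.

Put $y(z)=\det(h,z-q)$. For large $M$, the curve $\gamma_h$ has a lift in each of the strips $\{0<y<M\}$ and $\{-M<y<0\}$, and this lift separates the two sides of its strip. The ends of $\sigma_m$ lie on $\{y=0\}$. If $\sigma_m$ reached $\{|y|=M\}$, it would meet one of these lifts at two interior points without being contained in it. This is impossible for two minimizing geodesics. Hence the geodesic ray issuing from $v_h$ stays in $\{|y|\le M\}$. This ray is a limit of minimizing segments, so it is unbounded, and it cannot lie in two non-parallel strips.
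\end{proof}

Next we measure what is gained by cutting a corner. Put $\rho=\min_h\ell(h)>0$. For unit vectors $v,w$ at the same point let
$$\delta(v,w)=2\rho-d\big(\exp(-\rho v),\exp(\rho w)\big).$$
This is a continuous function on the compact space of such pairs over $\mathbb T^2$. It is positive when $v\ne w$, because a broken geodesic is not minimizing.

Suppose that shortest closed geodesics of classes $h$ and $h'\neq-h$ pass through one point with velocities $v$ and $w$. Running along the first and then along the second, and cutting the corner between them, gives a loop of class $h+h'$. Therefore
\begin{equation}\label{corner}
\delta(v,w)\le\ell(h)+\ell(h')-\ell(h+h').
\end{equation}

\begin{proposition}\label{regular}
There is a shortest closed geodesic $\gamma$ such that $F(\gamma)$ is a non-zero regular value of $F|_S$.
\end{proposition}

\begin{proof}
If $F$ were constant on every fibre of $S$, it would be a function on $\mathbb T^2$ which is constant along geodesics, hence a constant. So we can choose $q$ such that $F$ restricts to a non-constant trigonometric polynomial on the fibre over $q$. For a reduced fraction $i/j\in[0,1]$ put
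$$c(i/j)=F(\gamma_h)=F(v_h),\qquad h=(j,i).$$
The vectors $v_h$ are distinct, and $F$ takes each value only finitely often on this fibre. Hence $c$ takes two different values $c_0<c_1$.

Let $h=(j,i)$ and $h'=(j',i')$ correspond to neighbours in the Farey sequence of order $N$, labelled so that $j\ge j'$. Then $j>N/2$ and $jh'-j'h=\pm e$, where $e=(0,1)$. Consequently $(j+j')h=j(h+h')\mp e$, and Lemma \ref{MH} gives
$$j\ell(h')\le j'\ell(h)+\ell(e),\qquad (j+j')\ell(h)\le j\ell(h+h')+\ell(e).$$
Adding these inequalities, we obtain
$$\ell(h)+\ell(h')-\ell(h+h')\le 2\ell(e)/j\le4\ell(e)/N .$$
The curves $\gamma_h$ and $\gamma_{h'}$ have intersection number $\pm1$, so they meet. By \eqref{corner}, their velocities at a common point satisfy $\delta(v,w)\le4\ell(e)/N$. By compactness, the angle between $v$ and $w$ tends to zero as $N\to\infty$, uniformly over all pairs of neighbours. So does $F(v)-F(w)=c(i/j)-c(i'/j')$.

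Thus, for large $N$, the function $c$ passes between $c_0$ and $c_1$ in arbitrarily small steps, and its values are dense in $[c_0,c_1]$. The critical values of $F|_S$ together with $0$ form a compact set, which is null by the Morse--Sard theorem. Some value of $c$ therefore lies outside this set.
\end{proof}

\section{Fermi coordinates. Proof of Theorem \ref{one}}\label{s:fermi}

Take $\gamma$ from Proposition \ref{regular}, let $h$ be its class, and scale $F$ so that $F(\gamma)=1$. Let $L$ be the component of $\{F=1\}\cap S$ containing the orbit of $\gamma$. The Hamiltonian vector fields
$$X=\sgrad H,\qquad Y=\sgrad(F-nH)$$
commute, and they form a frame on the compact surface $L$. So their flows identify $L$ with $\mathbb R^2/\Lambda$ for some lattice $\Lambda$, in such a way that $Y=\partial_t$ and $X=\partial_x$ \cite[\S49]{arnold}. The orbit of $\gamma$ is closed, so $(0,\ell(h))\in\Lambda$. Hence \emph{every} orbit of $X$ on $L$ projects to a closed geodesic of length $\ell(h)$ homotopic to $\gamma$, that is, to a shortest one.

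\begin{lemma}
On $L$ the vector $\pi_*Y$ is non-zero and orthogonal to the unit vector $\pi_*X$. The map $\pi|_L:L\to\mathbb T^2$ is a diffeomorphism.
\end{lemma}

\begin{proof}
By Euler's identity, on $L$ we have
$$\langle\pi_*X,\pi_*Y\rangle=p\cdot F_p-n\,p\cdot H_p=nF-2nH=0 .$$
Since $Y$ is non-zero and invariant under the geodesic flow, $\pi_*Y$ is a non-trivial Jacobi field along each geodesic coming from $L$. This field is periodic, so one zero would produce infinitely many. But the lifted geodesic is minimizing by Lemma \ref{MH}, and has no conjugate points. Thus $\pi_*Y\neq0$, and $\pi|_L$ is a local diffeomorphism, hence a covering.

If $v,w\in L$ lie in one fibre, then \eqref{corner} gives $\delta(v,w)\le2\ell(h)-\ell(2h)=0$. So $v=w$, and the covering has one sheet.
\end{proof}

Therefore $(t,x)$ are global coordinates on the plane covering $\mathbb T^2$, the deck transformations are the translations by $\Lambda$, and
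$$ds^2=g^2dt^2+dx^2,\qquad g=|\pi_*Y|>0 .$$
Expand $F$ as in \eqref{form}; this defines the functions $a_k$. They are of class $C^3$, because the coordinate fields are the values of $F_p-nH_p$ and $H_p$ on the $C^3$ section $L$. Since $\pi_*X=\partial_x$, this section is $\{p_1=0,\ p_2=1\}$. The equality $F|_L=1$ now reads $a_n=1$, and the $t$-component of the equality $\pi_*Y=\partial_t$ reads $a_{n-1}/g=1$.

The functions $a_k$ are $\Lambda$-periodic. The lattice $\Lambda$ contains $(0,\ell(h))$ and some vector $(T,\beta T)$ with $T\ne0$. So $a_k$ has period $T$ in $t$ and period $\ell(h)$ in $x-\beta t$, when these are taken as the two variables.

It remains to derive \eqref{sys}. Parametrize the unit circles by $p_1=g\sin\theta$, $p_2=\cos\theta$. Then $F|_S$ becomes
$$f(\theta,U)=\sum_{k=0}^na_ke_k(\theta),\qquad e_k(\theta)=\sin^{n-k}\theta\,\cos^k\theta .$$

\begin{lemma}\label{identity}
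Let $U(t,x)$ be any $C^1$ map into $\Omega$, and let $E_0,\dots,E_{n-1}$ be the components of $E=U_t+A(U)U_x$. Then for all $\theta\in\mathbb C$
\begin{equation}\label{main}
\sin\theta\,f_t+g\cos\theta\,f_x-g_x\sin\theta\,f_\theta=\sin\theta\sum_{k=0}^{n-1}e_k(\theta)E_k .
\end{equation}
\end{lemma}

\begin{proof}
From $e_k'=(n-k)e_{k+1}-ke_{k-1}$ we get
\begin{equation}\label{ftheta}
f_\theta=-\sum_{k=0}^nb_ke_k,\qquad b_n=-g .
\end{equation}
Also $\cos\theta\,e_{k-1}=\sin\theta\,e_k$, and $a_n$ is constant. So the left side of \eqref{main} equals
$$\sin\theta\sum_{k=0}^n\big[(a_k)_t+g(a_{k-1})_x+b_kg_x\big]e_k .$$
The bracket is $E_k$ for $k<n$, and it is $gg_x-gg_x=0$ for $k=n$.
\end{proof}

Hamilton's equations on $S$ are $\dot t=g^{-1}\sin\theta$, $\dot x=\cos\theta$, $\dot\theta=-g^{-1}g_x\sin\theta$. Hence the left side of \eqref{main} is $g\{F,H\}|_S$. Since $\{F,H\}$ is homogeneous and the $e_k$ are linearly independent, $\{F,H\}=0$ if and only if $E=0$. This proves Theorem \ref{one}.

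\section{Riemann invariants}\label{s:riem}

The matrix $A/g$ is a companion matrix. By \eqref{ftheta}, for $\lambda=g\cot\theta$ we have
$$\det(\lambda I-A)=-g^{n-1}\sum_{k=0}^nb_k\cot^k\theta=\frac{g^{n-1}f_\theta}{\sin^n\theta}.$$
So where the eigenvalues are real and distinct, they are $\lambda_i=g\cot\theta_i$, with $\theta_1(U),\dots,\theta_n(U)\in(0,\pi)$ distinct simple zeros of $f_\theta$. Put $r_i=f(\theta_i(U),U)$. Since $f_\theta$ vanishes at $\theta_i$,
$$\frac{\partial r_i}{\partial a_k}=e_k(\theta_i)=\sin^n\theta_i\,\cot^k\theta_i,\qquad k=0,\dots,n-1 .$$
This is a Vandermonde matrix with rescaled rows, so it is invertible. At $\theta=\theta_i$ the identity \eqref{main} becomes $(r_i)_t+\lambda_i(r_i)_x=dr_i(E)$. This proves part 1 of Theorem \ref{two}.

\section{Conservation laws}\label{s:cons}

Near $\theta=0$ we have $f-1=g\theta+O(\theta^2)$. For $m=1,\dots,n$ define
$$G_m=\Res_{\theta=0}\frac{\sin\theta}{(f-1)^{m+1}},\qquad H_m=\Res_{\theta=0}\frac{g\cos\theta}{(f-1)^{m+1}} .$$
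These are polynomials in the $a_k$ and $1/g$. Put $\psi(f)=(f-1)^{-m-1}$ and multiply \eqref{main} by $\psi'(f)$. The result is
$$(\psi\sin\theta)_t+(g\psi\cos\theta)_x-(g_x\psi\sin\theta)_\theta=\sum_{k=0}^{n-1}\frac{\partial(\psi\sin\theta)}{\partial a_k}\,E_k ,$$
because the two extra terms $\pm g_x\psi\cos\theta$ on the left cancel. A derivative in $\theta$ has no residue, so
\begin{equation}\label{law}
(G_m)_t+(H_m)_x=dG_m(E).
\end{equation}
Moreover, counting the order of the pole gives
$$\frac{\partial G_m}{\partial a_{n-j}}=-(m+1)\Res_{\theta=0}\frac{\sin^{j+1}\theta\,\cos^{n-j}\theta}{(f-1)^{m+2}}
=\begin{cases}0,&j>m,\\ -(m+1)g^{-m-2},&j=m.\end{cases}$$
Thus $G_1=g^{-2}$, and for $m\ge2$
$$G_m=-(m+1)g^{-m-2}a_{n-m}+(\text{a function of }a_{n-m+1},\dots,a_{n-1}).$$
These equations determine $g,a_{n-2},\dots,a_0$ one after another, so $U\mapsto(G_1,\dots,G_n)$ is a diffeomorphism of $\Omega$ onto $\{G_1>0\}$. By \eqref{law}, the $n$ conservation laws are equivalent to $E=0$. This proves part 2.

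For completeness we recall the standard reason why parts 1 and 2 imply \eqref{rich}. In Riemann invariants, \eqref{law} says that $\partial_iH_m=\lambda_i\partial_iG_m$. Cross-differentiation gives, for $i\ne j$,
$$\partial_i\partial_jG_m=c_{ij}\partial_jG_m+c_{ji}\partial_iG_m,\qquad c_{ij}=\frac{\partial_i\lambda_j}{\lambda_i-\lambda_j}.$$
For distinct $i,j,k$, this turns $\partial_k(\partial_i\partial_jG_m)=\partial_i(\partial_k\partial_jG_m)$ into a linear relation among the first derivatives of $G_m$, which is the same for all $m$. The $dG_m$ are independent, so its coefficients vanish. The coefficient of $\partial_jG_m$ is $\partial_kc_{ij}-\partial_ic_{kj}$. Theorem \ref{two} is proved.

\begin{example}
For $n=3$ we have $f-1=g\theta+(a_1-\frac32)\theta^2+(a_0-\frac76g)\theta^3+\cdots$, and so
$$G_1=\frac1{g^2},\qquad G_2=\frac{3(3-2a_1)}{2g^4},\qquad G_3=\frac{9}{2g^4}+\frac{5(3-2a_1)^2}{2g^6}-\frac{4a_0}{g^5}.$$
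These are $2$, $3$ and $4$ times the three densities computed in \cite{BM}.
\end{example}

\section{Concluding remarks}

1. Section \ref{s:short} uses the polynomial form of $F$ only once, to know that $F$ is finite-to-one on one fibre of $S$.

2. The argument gives an invariant graph filled by shortest closed geodesics for a dense set of values of $F$ in $[c_0,c_1]$. These tori consist of closed orbits by construction, so no perturbation of an irrational rotation number is needed.

3. If $\theta(\varepsilon)$ is the small solution of $f=1+\varepsilon$, the substitution $\varepsilon=f-1$ in the residue gives
$$\cos\theta(\varepsilon)=1-\sum_{m\ge1}\frac{G_m}{m+1}\,\varepsilon^{m+1},$$
where $G_m$ is defined by the same formula for all $m$. This identifies our densities with the series of \cite{BM} and, up to a change of parameter, with the Kruskal series of \cite{PT}.

\end{document}
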